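\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}

\title{Geometric property (T) without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\H}{\mathcal H}
\renewcommand{\P}{\mathcal P}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\Cb}{\mathbb C_{\mathrm b}}
\newcommand{\Ccs}{\mathbb C_{\mathrm{cs}}}
\newcommand{\Tcs}{\textup{(T$_{\mathrm{cs}}$)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

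\begin{document}
\maketitle

\begin{abstract}
By work of Willett--Yu and Winkel, geometric property (T) is a coarse invariant of spaces of bounded geometry.
We extend the property to arbitrary measured coarse spaces and prove that it is invariant under coarse equivalences that respect the measure up to bounded factors.
For spaces with spectral gap, an equivalence between subsets of positive density is enough.
We give applications to connected spaces and to manifolds whose injectivity radius is not bounded below.
The extension uses the algebra generated by operators in blocks.
We show that the algebra of all controlled operators leads to a property that is not invariant.
\end{abstract}

\section{Introduction}

Willett and Yu \cite{WY12} introduced geometric property (T) as an obstruction to the maximal coarse Baum--Connes conjecture.
In \cite{WY14} they proved that it is a coarse invariant of discrete monogenic spaces of bounded geometry.
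Winkel \cite{Win20} extended the definition and the invariance theorem to non-discrete spaces of bounded geometry, carrying a measure for which the balls of each large radius have measure bounded above and below.
We call these spaces \emph{uniform}.
Later invariance theorems treat Banach versions of the property \cite{GW} and Morita equivalence of ample groupoids with compact unit space \cite{QLH}.
For coarse spaces they again require bounded geometry.
In another direction, Winkel \cite{Win22} showed that the property survives changing a vanishing proportion of a sequence of bounded degree graphs, provided that the result is an expander (see also \cite{AD}).

In this article we remove the bounded geometry and the uniform bounds on the measure from Winkel's invariance theorem, and we require the equivalence only on a part of the space.

We work with \emph{measured coarse spaces} (Definition \ref{def-space}).
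They include all separable metric spaces with a Borel measure that is finite on balls.
Two such spaces are \emph{equivalent} if there is a coarse correspondence between them that respects the measures up to bounded factors.
This notion follows Okuda and Shioya \cite{OS}, and every coarse equivalence between uniform spaces gives an example.
Two spaces are \emph{commensurable} if they have equivalent subsets that fill a fixed positive proportion of each component of finite measure.

We define geometric property (T) for all measured coarse spaces in Definition \ref{def-T}.
For uniform spaces it is the property studied by Winkel (Proposition \ref{prop-compare}).
It implies \emph{spectral gap}, a condition on the single Hilbert space $L^2X$ that generalises being an expander.
Our main result is the following.

\begin{theorem}\label{thm-main}
Let $X$ and $X'$ be measured coarse spaces.
\begin{enumerate}[(i)]
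\item If they are equivalent, then $X$ has geometric property (T) if and only if $X'$ has it.
\item If they are commensurable and $X$ has geometric property (T), then $X'$ has geometric property (T) if and only if it has spectral gap.
\end{enumerate}
\end{theorem}

Part (i) contains the invariance theorem of \cite{Win20}, and most of the work goes into part (ii).
For two expanders of bounded degree, part (ii) says that the property passes from one to the other as soon as one per cent of the first is coarsely equivalent to one per cent of the second.
This contains the stability result of \cite{Win22}.
It can be seen as a coarse counterpart of Furman's theorem that property (T) for groups is invariant under measure equivalence \cite{Fur}.
Remark \ref{rem-sharp} shows that the conditions on the measure, the density and the spectral gap are all needed.

The two other theorems in the introduction of \cite{Win20} extend as well.
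The first says that an unbounded connected uniform space has geometric property (T) exactly when it is not amenable.

\begin{theorem}\label{thm-connected}
A connected measured coarse space has geometric property (T) if and only if it has spectral gap.
\end{theorem}

The second concerns manifolds, where we drop the lower bound on the injectivity radius.
Cusps and collapsing sequences are therefore allowed.

\begin{theorem}\label{thm-manifold}
Let $M$ be a complete Riemannian manifold with countably many components and Ricci curvature bounded below.
Then $M$ has geometric property (T) if and only if its Laplacian has spectral gap in $C^*_{\max}(M)$.
\end{theorem}

In Section \ref{sec-example} we give a space with geometric property (T) that is not commensurable with any space of bounded geometry.

Our definition uses the algebra generated by Winkel's operators in blocks, after atoms have been replaced by intervals.
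One could instead keep his algebra of all controlled operators on $L^2X$.
We call the resulting property \Tcs.
The two agree for spaces of bounded geometry, whatever the measure.
In the last section we prove that both parts of Theorem \ref{thm-main} fail for \Tcs{} in general, so some change of definition is unavoidable.

\begin{theorem}\label{thm-cs}
There is a disjoint union $Y$ of finite graphs, with counting measure, such that $Y\times[0,1]$ has property \Tcs{} and $Y$ does not.
Moreover, $Y\times[0,1]$ is commensurable with a uniform space that has spectral gap and does not have property \Tcs.
\end{theorem}

\section{Preliminaries on measured coarse spaces}

We use the language of coarse spaces as in \cite{Roe} and \cite[Section 2]{Win20}.
A set $U$ is \emph{$E$-bounded} if $U\times U\subseteq E$.
Two points $x,y$ lie in the same \emph{component} if $\{(x,y)\}$ is controlled.
The space has \emph{bounded geometry} if there is a symmetric controlled set $F$ such that, for each controlled $E$, the $E$-bounded sets can be covered by a bounded number of $F$-bounded sets.

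\begin{definition}\label{def-space}
Let $X$ be a coarse space with a measure $\mu$ that is finite on bounded measurable sets.
For a controlled set $E$, an \emph{$E$-blocking} is a countable partition of $X$ into $E$-bounded measurable sets, called \emph{cells}.
A \emph{blocking} is an $E$-blocking for some $E$.
We call $X$ a \emph{measured coarse space} if it has a blocking.
\end{definition}

Null sets are ignored throughout.
Subsets carry the restricted coarse structure and measure.
We call $X$ \emph{uniform} if it satisfies the standing assumptions of \cite[Section 4]{Win20}.
Such a space has bounded geometry, the measure of its $E$-bounded sets is bounded in terms of $E$, and it has a blocking whose cells have measure bounded below \cite[Lemma 4.2]{Win20}.

\begin{definition}\label{def-equivalent}
Let $(X,\mu)$ and $(X',\mu')$ be measured coarse spaces.
\begin{enumerate}[(i)]
\item They are \emph{equivalent} if there are blockings $\P,\P'$ and numbers $\pi(U,U')\geq0$, for $U\in\P$ and $U'\in\P'$, with two properties.
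First, $\sum_{U'}\pi(U,U')$ and $\sum_U\pi(U,U')$ agree with $\mu(U)$ and $\mu'(U')$ up to a uniform multiplicative constant.
Second, if $S$ is the union of the sets $U\times U'$ with $\pi(U,U')>0$, then $S^{-1}\circ E\circ S$ and $S\circ E'\circ S^{-1}$ are controlled whenever $E$ and $E'$ are.
\item A measurable set $A\subseteq X$ is \emph{large} if it lies in the union of the components of finite measure, and there is $\alpha\in(0,1]$ with $\mu(A\cap Z)\geq\alpha\mu(Z)$ for every such component $Z$.
\item The spaces are \emph{commensurable} if they have equivalent large subsets.
\end{enumerate}
\end{definition}

Metric measure spaces that are weakly measured coarsely equivalent in the sense of \cite{OS} are equivalent: evaluate the coupling on the sets $U\times U'$.

\begin{lemma}\label{lem-uniform}
Coarsely equivalent uniform spaces are equivalent.
Uniform spaces with coarsely equivalent large subsets are commensurable.
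\end{lemma}
\begin{proof}
Take blockings whose cells have measure bounded above and below.
Let $f$ be a coarse equivalence with coarse inverse $g$.
Put $\pi(U,U')=1$ if $f(U)$ meets $U'$ or $g(U')$ meets $U$, and $\pi(U,U')=0$ otherwise.
The cells related to a given cell lie in a uniformly bounded set, so their number is at least one and uniformly bounded.
This proves the first statement.
For the second, enlarge both subsets to unions of cells and argue in the same way.
\end{proof}

We call $X$ \emph{continuous} if it is a standard Borel space and $\mu$ has no atoms.
Two continuous spaces are \emph{isomorphic} if there is a Borel isomorphism between them that identifies the coarse structures and has Radon--Nikodym derivative bounded above and below.

Given any measured coarse space $X$ and a blocking, replace each cell $U$ by an interval of length $\mu(U)$.
Pull back the coarse structure along a map that sends this interval to a point of $U$.
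The result is a continuous space $\widehat X$, which we call a \emph{model} of $X$.
For example, $X\times[0,1]$ is a model of a locally finite graph $X$.

\begin{lemma}\label{lem-model}
All models of a space are isomorphic, a continuous space is isomorphic to its models, and equivalent spaces have isomorphic models.
\end{lemma}
\begin{proof}
Suppose that two continuous spaces are equivalent.
Cut each cell $U$ into pieces with measures proportional to the numbers $\pi(U,U')$, and likewise each $U'$.
All non-atomic standard probability spaces are isomorphic, so the two pieces belonging to $(U,U')$ can be matched by a Borel isomorphism that scales the measure by a constant.
These constants are bounded above and below, and the resulting map has its graph in $S$.
Hence the spaces are isomorphic.

The models built on two blockings of one space are equivalent through $\pi(U,V)=\mu(U\cap V)$.
A space is equivalent to its models.
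Finally, the data of an equivalence also give an equivalence between the models built on $\P$ and $\P'$.
\end{proof}

\section{Geometric property (T)}

We identify bounded functions with multiplication operators.
An operator $T$ on $L^2X$ is \emph{supported on $E$} if $1_UT1_V=0$ whenever $U\times V$ misses $E$.
The operators with controlled support form a $*$-algebra $\Ccs[X]$.
For such an operator, $T1$ is a well-defined locally square integrable function.

Let $\P$ be a blocking.
An operator is \emph{in $\P$-blocks} if it commutes with $1_U$ for all $U\in\P$.
Let $\Cb[X]\subseteq\Ccs[X]$ be the algebra generated by all operators in blocks.
Let $p_\P$ be the projection onto the functions that are constant on each cell, and put $q_\P=1-p_\P$.

A \emph{representation} is a unital $*$-homomorphism $\rho$ into $B(\H)$ for a Hilbert space $\H$.
We usually omit $\rho$ from the notation.
Since $\Cb[X]$ is spanned by unitaries, the GNS construction turns every positive functional on it into a representation.
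The operators in $\P$-blocks form a $C^*$-algebra, so \emph{an inequality between operators in $\P$-blocks holds in every representation}.
In particular, if $T$ is in $\P$-blocks and $T1=0$, then $T=Tq_\P$ and
\begin{equation}\label{eq-block}
\|Tv\|\leq\|T\|\,\|q_\P v\|\qquad(v\in\H).
\end{equation}

Let $|v|_E$ be the supremum of $\|q_\P v\|$ over all $E$-blockings, and let $|v|_\infty$ be the supremum over all blockings.
The \emph{constant vectors} form the closed subspace $\H_c=\{v:|v|_\infty=0\}$.
In $L^2X$ they are the functions that are constant on each component, because every bounded measurable set is a cell of some blocking.
We write $L^2_0X$ for their orthogonal complement.

\begin{definition}\label{def-T}
A continuous space $X$ has \emph{geometric property (T)} if there are a controlled set $E$ and a constant $C$ such that
\begin{equation}\label{eq-T}
\dist(v,\H_c)\leq C|v|_E
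\end{equation}
for every vector $v$ in every representation of $\Cb[X]$.
It has \emph{spectral gap} if some average $\frac1k(p_{\P_1}+\dots+p_{\P_k})$ has norm less than $1$ on $L^2_0X$.
A general measured coarse space has one of these properties if its models do.
\end{definition}

The choice of model does not matter, by Lemma \ref{lem-model} and the next lemma.

\begin{lemma}\label{lem-density}
Geometric property (T) and spectral gap are invariant under isomorphism.
\end{lemma}
\begin{proof}
Let $\mu'=h^2\mu$, with $h>0$ and with $h$ and $h^{-1}$ bounded.
The unitary $\xi\mapsto h\xi$ from $L^2(X,\mu')$ to $L^2(X,\mu)$ identifies the two algebras.
It turns $q'_\P$ into the projection onto the orthogonal complement of the vectors $h1_U$.
Thus $q'_\P h=q'_\P hq_\P$ and $q_\P h^{-1}=q_\P h^{-1}q'_\P$.
In every representation, $\|q'_\P hv\|$ and $\|q_\P v\|$ therefore agree up to a constant depending only on $h$.
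Hence the invertible map $v\mapsto hv$ matches the two spaces of constant vectors and preserves \eqref{eq-T} up to a constant.
It also preserves the inequality $\dist(\xi,\H_c)^2\leq C\sum_i\|q_{\P_i}\xi\|^2$ on $L^2X$, which expresses spectral gap.
\end{proof}

We say that a measured coarse space $X$ has \emph{property \Tcs} if \eqref{eq-T} holds for all representations of $\Ccs[X]$, where $\H_c$ now denotes the common kernel of all $T\in\Ccs[X]$ with $T1=0$.
Here we do not pass to a model.

To compare the two properties, call a blocking \emph{sparse} if, for each controlled $E$, every cell $U$ has a uniformly bounded number of cells $V$ such that $U\times V$ meets $E$.

\begin{lemma}\label{lem-sparse}
A space of bounded geometry has a sparse blocking.
Let $\P_0$ be sparse and let $E$ be controlled.
Then there are a measurable partition $X=X_1\sqcup\dots\sqcup X_k$ and blockings $\Q_1,\dots,\Q_k$ coarser than $\P_0$, such that $x$ and $y$ share a cell of $\Q_i$ whenever $(x,y)\in E$ and $x\in X_i$.
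If $T$ is supported on $E$, then $1_{X_i}T$ is in $\Q_i$-blocks.
If moreover $T1=0$, then in every representation
\begin{equation}\label{eq-sparse}
\|Tv\|\leq\|T\|\sum_i\|q_{\Q_i}v\|.
\end{equation}
\end{lemma}
\begin{proof}
Choose a point in each cell of some blocking, and take a maximal $F$-separated subset of these points, with $F$ as in the definition of bounded geometry.
Merge every other cell with the cell of an $F$-close point of this subset.
The result is sparse.

The rest is the colouring argument of \cite[Lemma 5.6]{Win20}.
For $U\in\P_0$, let $N(U)$ be the union of $U$ and the cells $V$ such that $U\times V$ meets $E$.
Colour $\P_0$ with finitely many colours so that cells of the same colour have disjoint sets $N(U)$.
Let $X_i$ be the union of the cells of colour $i$.
Let $\Q_i$ consist of their sets $N(U)$ and the remaining cells of $\P_0$.
Inequality \eqref{eq-sparse} follows from \eqref{eq-block}.
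\end{proof}

\begin{proposition}\label{prop-compare}
If $X$ has bounded geometry, then $\Cb[X]=\Ccs[X]$, and geometric property (T) is equivalent to \Tcs.
If $X$ is uniform, both are equivalent to geometric property (T) as defined in \cite{Win20}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-sparse}, the two algebras agree, and so do the two notions of constant vector.
Applying \eqref{eq-sparse} to $T=q_\P$ shows that only blockings coarser than $\P_0$ are needed in \eqref{eq-T} and in the definition of $\H_c$.

Put $p=p_{\P_0}$ and $\mathcal B=p\Ccs[X]p$.
This is the algebra of bounded controlled matrices indexed by the non-null cells, and it contains $p_\Q$ for all $\Q$ coarser than $\P_0$.
We have $\H_c\subseteq p\H$ and $\|q_\Q v\|^2=\|(1-p)v\|^2+\|(p-p_\Q)v\|^2$.
So \eqref{eq-T} is equivalent to the corresponding inequality for the projections $p-p_\Q$ in the representations $p\H$ of $\mathcal B$.

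Every cyclic representation of $\mathcal B$ has this form.
Indeed, $pT^*Tp=\sum_ipT^*1_{X_i}Tp$, and each summand is a positive operator in blocks, with square root in $\mathcal B$.
So if $\varphi$ is a state on $\mathcal B$, then $T\mapsto\varphi(pTp)$ is a state on $\Ccs[X]$, and we take its GNS representation.
Thus \Tcs{} can be expressed in terms of $\mathcal B$ and the $p_\Q$.
These data are the same for $X$ and for the model built on $\P_0$, which proves the first assertion.

Winkel's definition asks that every unit vector $v\perp\H_c$ satisfy $\|Tv\|\geq\gamma\|T\|$ for some $T\neq0$ with $T1=0$, supported on disjoint $E$-bounded blocks of measure at least $\epsilon$.
Here $E$, $\gamma$ and $\epsilon$ are fixed.
By \eqref{eq-block} this implies \eqref{eq-T}, after enlarging $E$.
For the converse, choose $\P_0$ with cells of measure bounded below, which makes it sparse, and take for $T$ one of the $q_{\Q_i}$.
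\end{proof}

\section{Spectral gap}

In this section $X$ is continuous.
A \emph{Markov operator} is a self-adjoint $P\in\Ccs[X]$ that preserves non-negative functions and satisfies $P1=1$.
Averages of projections $p_\P$, and their powers, are examples.
The following lemma takes the place of the colouring arguments that are available under bounded geometry.

\begin{lemma}\label{lem-markov}
For every Markov operator $P$ and blocking $\P$, there is a blocking $\Q$ with $p_\P(1-P)p_\P=2p_\P q_\Q p_\P$.
\end{lemma}
\begin{proof}
For $U,V\in\P$ put $c(U,V)=\langle P1_U,1_V\rangle$.
These numbers are symmetric and non-negative, and $\sum_Vc(U,V)=\mu(U)$.
Cut each $U$ into pieces $U_V$ of measure $c(U,V)$, with $U_V$ empty if $c(U,V)=0$.
The sets $U_V\cup V_U$ form a blocking $\Q$.
On a finite sum $\xi=\sum_U\xi_U1_U$, the quadratic forms of both sides equal $\frac12\sum_{U,V}c(U,V)|\xi_U-\xi_V|^2$.
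\end{proof}

\begin{lemma}\label{lem-distance}
In every representation of $\Cb[X]$ we have $|v|_\infty\leq\dist(v,\H_c)\leq4|v|_\infty$.
\end{lemma}
\begin{proof}
The first inequality is clear.
Let $P$ be the average of $p_{\P_1},\dots,p_{\P_k}$.
Then $\|v\|_t=\langle(1-P^t)v,v\rangle^{1/2}$ is a seminorm bounded by $\|v\|$.
Applying Lemma \ref{lem-markov} to $P^t$ and any $\P$ gives
\[\|v\|_t\leq\|q_\P v\|+\sqrt2\,\|q_\Q p_\P v\|\leq(1+2\sqrt2)|v|_\infty.\]
As $t\to\infty$, the left side tends to the distance from $v$ to $\bigcap_i\ker q_{\P_i}$.
The projections onto these finite intersections decrease strongly to the projection onto $\H_c$.
\end{proof}

\begin{lemma}\label{lem-gap}
The space $X$ has spectral gap if and only if there are a Markov operator $P$ and $\gamma>0$ with $1-P\geq\gamma$ on $L^2_0X$.
This holds if $X$ has geometric property (T).
\end{lemma}
\begin{proof}
Given such a $P$, take any $\P$ and let $\Q$ be as in Lemma \ref{lem-markov}.
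For $\xi\in L^2_0X$ we have $p_\P\xi\in L^2_0X$, so
\[\|\xi\|\leq\|q_\P\xi\|+\sqrt{2/\gamma}\,\big(\|q_\Q\xi\|+\|q_\P\xi\|\big).\]
Hence $X$ has spectral gap.
The converse is immediate.

Now apply \eqref{eq-T} to the representation $L^2X\otimes\ell^2$.
It says that $\inf_\P\tr(\sigma p_\P)\leq1-C^{-2}$ for every positive operator $\sigma$ of trace $1$ on $L^2_0X$, where $\P$ runs over the $E$-blockings.
The weak-$*$ closed convex hull of these $p_\P$ is compact.
It consists of Markov operators, since all of them are supported on $E$ and bounded sets have finite measure.
By the minimax theorem it contains an operator $P$ with $\tr(\sigma P)\leq1-C^{-2}$ for all $\sigma$.
\end{proof}

For measurable $s\colon X\to[0,1]$, let $m_X(s)$ be the supremum of the averages of $s$ over the components of finite positive measure.
It is $0$ if there are no such components.
The next lemma says that almost constant vectors have little weight on sets of small density.
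For graphs of bounded degree, an estimate of this kind appears in \cite[Proposition 3.1]{Win22}.

\begin{lemma}\label{lem-small}
Suppose that $P=\frac1k\sum_ip_{\P_i}$ has norm at most $1-\gamma$ on $L^2_0X$, where $\gamma>0$.
Then for every measurable $s\colon X\to[0,1]$ and every vector $v$ in a representation of $\Cb[X]$,
\[\langle sv,v\rangle\leq\frac2\gamma\langle(1-P)v,v\rangle+2m_X(s)\|v\|^2.\]
\end{lemma}
\begin{proof}
In $L^2X$ the inequality follows by splitting a vector into its constant part and its part in $L^2_0X$.
It says that the positive operator $S=P+\frac\gamma2s$ has norm at most $1+\gamma m_X(s)$.
We transfer this bound to other representations by a Schur test.

Fix $\theta>1+\gamma m_X(s)$ and a strictly positive $h_0\in L^2X$.
Then $h=\sum_{j\geq0}\theta^{-j}S^jh_0$ is strictly positive and satisfies $Sh\leq\theta h$ pointwise.
In particular the functions $g_i=(p_{\P_i}h)/h$ are bounded.
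On each cell we have $|\int_U\xi|^2\leq\int_Uh\cdot\int_U|\xi|^2/h$, so $p_{\P_i}\leq g_i$ as operators.
This is an inequality in $\P_i$-blocks.
Averaging over $i$ gives $\rho(S)\leq\rho((Sh)/h)\leq\theta$ in every representation $\rho$.
\end{proof}

We also need to spread a large set over most of the space.
It will be essential that the constant $\beta$ below does not depend on $\epsilon$.

\begin{lemma}\label{lem-spread}
Suppose that $X$ has spectral gap and that $A$ is large with constant $\alpha$.
Put $\beta=\alpha/3$.
For every $\epsilon>0$ there are a blocking $\R$ and a union $B\supseteq A$ of its cells, such that $m_X(1_{X\setminus B})\leq\epsilon$ and $\mu(R\cap A)\geq\beta\mu(R)$ for every cell $R\subseteq B$.
\end{lemma}
\begin{proof}
Take $P$ and $\gamma$ as in Lemma \ref{lem-small}, and a blocking $\P$ in which $A$ is a union of cells.
Cut its cells into pieces as in the proof of Lemma \ref{lem-markov}, using the operator $P^t$.
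Call a cell $U\subseteq X\setminus A$ \emph{good} if $\sum_{V\subseteq A}c(U,V)\geq\frac\alpha2\mu(U)$, and \emph{bad} otherwise.

Let $Z$ be a component of finite measure.
In $L^2Z$, the function $p_\P P^t1_{A\cap Z}$ is within $(1-\gamma)^t\mu(Z)^{1/2}$ of a constant that is at least $\alpha$.
On bad cells it is less than $\alpha/2$.
So the bad cells fill a proportion at most $4\alpha^{-2}(1-\gamma)^{2t}$ of $Z$, which is less than $\epsilon$ for large $t$.

Let $B$ be the union of $A$ and the good cells.
Let $\R$ consist of the sets $U\cup\bigcup_{V\subseteq A}V_U$ for good $U$, together with what remains of each cell of $\P$.
In each cell of $\R$ contained in $B$, the proportion of $A$ is at least $\frac{\alpha/2}{1+\alpha/2}\geq\beta$.
\end{proof}

\section{Coarse invariance}

Let $X$ still be continuous, and let $A\subseteq X$ be measurable.
A blocking of $A$ extends to $X$ by adding the traces on $X\setminus A$ of a fixed blocking.
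Thus $\Cb[A]\subseteq\Cb[X]$, and every representation $\H$ of $\Cb[X]$ gives a representation $1_A\H$ of $\Cb[A]$.
We write $|\cdot|^A$ for the seminorms belonging to $A$, and note that $|1_Av|^A_\infty\leq|v|_\infty$.
We first show that one can also pass from $A$ to $X$.

\begin{lemma}\label{lem-corner}
We have $1_A\Cb[X]1_A=\Cb[A]$.
If $\varphi$ is a positive functional on $\Cb[A]$, then $T\mapsto\varphi(1_AT1_A)$ is positive on $\Cb[X]$.
\end{lemma}
\begin{proof}
Fix a blocking without null cells in which $A$ is a union of cells.
Write $T\in\Cb[X]$ as a sum of products of operators in blocks.
All factors have controlled support.
So there is a union $N\supseteq A$ of cells, contained in a controlled neighbourhood of $A$, such that compressing each factor to $L^2N$ does not change $T1_A$.
Hence $T1_A=T'1_A$ for some $T'\in\Cb[N]$.

Merge each cell in $N\setminus A$ with a nearby cell in $A$.
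This gives a blocking of $N$ whose cells $R$ all meet $A$ in positive measure.
Map each $R$ onto $R\cap A$ by a Borel isomorphism that scales the measure by a constant, and let $V\colon L^2N\to L^2A$ be the induced unitary.
The map moves points a controlled amount, so it takes blockings to blockings, and $VT'V^*\in\Cb[A]$.
The operator $W=V1_A$ on $L^2A$ is in blocks.
Therefore $S=VT1_A=(VT'V^*)W$ lies in $\Cb[A]$.
Finally, $1_AT1_A=W^*S$ and $1_AT^*T1_A=S^*S$.
\end{proof}

A large subset need not inherit spectral gap, so we isolate the part of geometric property (T) that it does inherit.

\begin{definition}
Let $(v_\lambda)$ be a net of vectors of norm at most $1$, each in some representation of $\Cb[X]$.
It is \emph{almost constant} if $|v_\lambda|_E\to0$ for every controlled $E$.
It is \emph{diffuse} if
\[\omega(\epsilon)=\limsup_\lambda\,\sup\{\langle sv_\lambda,v_\lambda\rangle:0\leq s\leq1,\ m_X(s)\leq\epsilon\}\]
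tends to $0$ with $\epsilon$.
The space has \emph{property (T) in measure} if $|v_\lambda|_\infty\to0$ for every diffuse almost constant net.
\end{definition}

By Lemma \ref{lem-distance}, geometric property (T) says that $|v_\lambda|_\infty\to0$ for \emph{every} almost constant net.
Indeed, if \eqref{eq-T} fails for all $(E,C)$, we obtain an almost constant net of unit vectors orthogonal to the constant vectors.

\begin{proposition}\label{prop-large}
Suppose that $X$ has spectral gap and that $A\subseteq X$ is large.
Then $X$ has geometric property (T) if and only if $A$ has property (T) in measure.
\end{proposition}
\begin{proof}
If $A$ is null, then $m_X(1)=0$, and both properties hold by Lemma \ref{lem-small}.
Otherwise fix $\epsilon>0$ and take $\R$, $B$ and $\beta$ from Lemma \ref{lem-spread}.
Choose a Borel injection $\theta\colon B\to A$ that maps each cell $R\subseteq B$ into $R\cap A$ and multiplies the measure by $\beta$.
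Put $J\xi=1_B\cdot(\xi\circ\theta)$.
Then $J=J1_A$ is in $\R$-blocks, $J^*J=\beta^{-1}1_{\theta(B)}$ and $J1=1_B$.
By \eqref{eq-block},
\begin{equation}\label{eq-close}
\|Jv_\lambda-1_Bv_\lambda\|\to0\qquad\text{and}\qquad\|1_AJu_\lambda-u_\lambda\|\to0
\end{equation}
for all almost constant nets $(v_\lambda)$ for $X$ and $(u_\lambda)$ for $A$.

Let $\P$ be a blocking of $X$.
The sets $\theta(U\cap B)$ for $U\in\P$ and $(R\cap A)\setminus\theta(B)$ for $R\in\R$ form a blocking $\P'$ of $A$.
If $\P$ is an $E$-blocking, then $\P'$ is an $E'$-blocking, with $E'$ depending only on $E$ and $\R$.
Let $s$ be the function equal to $\mu(U\setminus B)/\mu(U)$ on $\theta(U\cap B)$, and to $0$ elsewhere.
On a component $Z$ of finite measure we have $\int_Zs\leq\beta\mu(Z\setminus B)$.
Hence $m_A(s)\leq\beta\epsilon/\alpha\leq\epsilon$.

The compression of $q_\P$ to $L^2(U\cap B)$ is the identity on functions of mean zero, and multiplication by $\mu(U\setminus B)/\mu(U)$ on constants.
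It follows that $J^*q_\P J\leq\beta^{-1}(q_{\P'}+s)$ on $L^2A$.
Both sides are in $\P'$-blocks.
So in every representation of $\Cb[X]$, with $u=1_Av$,
\begin{equation}\label{eq-key}
\|q_\P Jv\|^2\leq\beta^{-1}\big(\|q_{\P'}u\|^2+\langle su,u\rangle\big).
\end{equation}

Suppose that $X$ satisfies \eqref{eq-T}, and let $(u_\lambda)$ be a diffuse almost constant net for $A$.
All quantities involved depend only on the functionals defined by the $u_\lambda$.
By Lemma \ref{lem-corner} we may therefore assume that $u_\lambda\in1_A\H_\lambda$ for representations $\H_\lambda$ of $\Cb[X]$.
Now \eqref{eq-close}, \eqref{eq-T} and \eqref{eq-key} give
\[\limsup|u_\lambda|^A_\infty\leq\limsup|Ju_\lambda|_\infty\leq C\limsup|Ju_\lambda|_E\leq C\sqrt{\omega(\epsilon)/\beta}.\]
Letting $\epsilon\to0$ shows that $A$ has property (T) in measure.

Conversely, suppose that $A$ has property (T) in measure, and let $(v_\lambda)$ be almost constant for $X$.
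By Lemma \ref{lem-small} this net is diffuse, with $\omega(\epsilon)\leq2\epsilon$.
The net $u_\lambda=1_Av_\lambda$ is almost constant for $A$.
It is diffuse with the same bound, because $m_X\leq m_A$ on functions supported in $A$.
Hence $|u_\lambda|^A_\infty\to0$.
Using \eqref{eq-close} and \eqref{eq-key} we find
\[\limsup|v_\lambda|_\infty\leq\limsup\big(|Jv_\lambda|_\infty+\|1_{X\setminus B}v_\lambda\|\big)\leq\sqrt{2\epsilon/\beta}+\sqrt{2\epsilon}.\]
Since $\epsilon$ is arbitrary, $X$ has geometric property (T).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) follows from Lemmas \ref{lem-model} and \ref{lem-density}.
In part (ii), spectral gap is necessary by Lemma \ref{lem-gap}.
Suppose that $X'$ has it, and let $A\subseteq X$ and $A'\subseteq X'$ be equivalent large subsets.
Pass to models built on blockings in which $A$ and $A'$ are unions of cells.
Then $A$ and $A'$ become isomorphic.
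By Lemma \ref{lem-density} we may change $\mu'$ by a bounded factor so that the isomorphism preserves the measure.
By Lemma \ref{lem-gap} and Proposition \ref{prop-large}, the space $A$ has property (T) in measure.
Hence so does $A'$, and the same proposition shows that $X'$ has geometric property (T).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-connected}]
Pass to a model.
It has a bounded large subset $A$, which is empty if the total measure is infinite.
Since $|\cdot|^A_\infty=|\cdot|^A_{A\times A}$, this subset has property (T) in measure.
Now apply Lemma \ref{lem-gap} and Proposition \ref{prop-large}.
\end{proof}

\begin{example}
Let $(X_n)$ and $(X'_n)$ be connected expanders of bounded degree on the same vertex sets.
Suppose that the edges of each graph have uniformly bounded \emph{average} length in the other.
Then either both sequences have geometric property (T) or neither has.
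Indeed, for each $r\geq1$ there is $L_r$ such that, in either graph, a proportion at most $2^{-r-2}$ of the vertices lies within distance $r$ of an edge that is stretched beyond $L_r$.
Remove these vertices for all $r$.
At least half of the vertices remain, and on them the identity is a coarse equivalence.
\end{example}

\begin{remark}\label{rem-sharp}
The measures must be comparable in Theorem \ref{thm-main}.
By Theorem \ref{thm-connected}, the line has geometric property (T) for the measure $e^xdx$, where a random walk with drift gives spectral gap, and does not have it for $dx$ (compare \cite{OS}).
Spectral gap is not automatic in part (ii), since attaching one path of slowly growing length to each graph of an expander destroys it.

Positive density cannot be weakened either.
Take a sequence of graphs with geometric property (T), and an expander of large girth with the same numbers of vertices.
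The latter does not have the property \cite{WY12}.
For $r_n\to\infty$, any two sequences of $r_n$-separated subsets of equal cardinalities are equivalent, and their density can tend to zero as slowly as we like.
\end{remark}

\section{Manifolds}

Let $M$ be as in Theorem \ref{thm-manifold}, with its volume measure, and put $V(x)=\mu(B(x,1))$.
The Bishop--Gromov inequality gives $\mu(B(x,r))\leq Ce^{Cr}V(x)$.
Hence $M$ has bounded geometry as a coarse space, although it need not be uniform.
The Voronoi cells of a maximal $2$-separated set form a sparse blocking $\P_0$, and each of them contains a ball of radius $1$.
The heat kernel $h$ at time $1$ satisfies $\int h(x,y)\,d\mu(y)=1$ and
\begin{equation}\label{eq-heat}
C^{-1}e^{-Cd(x,y)^2}\leq V(x)h(x,y)\leq Ce^{-d(x,y)^2/C},
\end{equation}
where $C$ depends only on the dimension and the curvature bound \cite{LY,SC}.

Let $a\geq0$ be a symmetric measurable kernel with controlled support, such that $\bar a(x)=\int a(x,y)\,d\mu(y)$ is bounded.
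Put $L_a\xi(x)=\int a(x,y)(\xi(x)-\xi(y))\,d\mu(y)$.
By Lemma \ref{lem-sparse}, $a$ is a finite sum of such kernels $a_i$ with $L_{a_i}$ in blocks.
Since $0\leq L_{a_i}\leq2\bar a_i$, we get $0\leq L_a\leq2\sup\bar a$ in every representation.

Let $C^*_{\max}(M)$ be the completion of $\Ccs[M]=\Cb[M]$ in the maximal norm.
Write $L_R$ for the operator belonging to $a=h1_{\{d\leq R\}}$.
By the upper bound in \eqref{eq-heat} and the volume bound, the $L_R$ converge to an element $L\in C^*_{\max}(M)$.
It acts on $L^2M$ as $1-e^{-\Delta_M}$.
As in \cite[Section 10]{Win20}, we say that $\Delta_M$ \emph{has spectral gap in $C^*_{\max}(M)$} if the spectrum of $L$ lies in $\{0\}\cup[\gamma,\infty)$ for some $\gamma>0$.

\begin{proof}[Proof of Theorem \ref{thm-manifold}]
Let $\Q$ be a blocking coarser than $\P_0$.
Then $q_\Q=L_a$, where $a=1/\mu(U)$ on $U\times U$ for each cell $U$.
By volume comparison, $\mu(U)/V(x)$ is bounded below for $x\in U\in\Q$.
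So \eqref{eq-heat} gives $a\leq C_\Q h$, and hence $q_\Q\leq C_\Q L$ in every representation.
By \eqref{eq-sparse} it follows that $|v|_E^2\leq C_E\langle Lv,v\rangle$ for each controlled $E$.
Again by \eqref{eq-sparse}, for each $R$ there are $C_R$ and a controlled set $E_R$ with $\|L_Rv\|\leq C_R|v|_{E_R}$.

These two estimates show that $\ker L=\H_c$.
The first shows that \eqref{eq-T} implies a spectral gap for $L$.
Conversely, let $\gamma$ be such a gap, and choose $R$ with $\|L-L_R\|\leq\gamma/2$.
For $v\perp\H_c$ we get $\frac\gamma2\|v\|\leq\|L_Rv\|\leq C_R|v|_{E_R}$, which gives \eqref{eq-T}.
\end{proof}

\section{An example without bounded geometry}\label{sec-example}

For a prime $\ell>100$, let $G_\ell\leq\mathrm{SL}_3(\mathbb F_\ell[z]/(z^\ell))$ be generated by the elementary matrices $x_{12}(1)$, $x_{23}(1)$ and $x_{31}(z)$.
These generate subgroups $K_1,K_2,K_3$ of order $\ell$, any two of which generate a Heisenberg group.
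Taking commutators produces every $x_{12}(z^j)$, so $|G_\ell|\geq\ell^\ell$.
Join each $x\in G_\ell$ to $kx$ and $xk$ for all $k\in K_1\cup K_2\cup K_3$.
Let $X$ be the disjoint union of these graphs, with counting measure.
A ball of radius $r$ in $G_\ell$ has at most $(6\ell)^r$ points.

\begin{proposition}
The space $X$ has geometric property (T), and it is not commensurable with any space of bounded geometry.
\end{proposition}
\begin{proof}
We work in the model $X\times[0,1]$ and regard $\ell^2X$ as a subspace of its $L^2$-space.
Let $e_i$ and $e'_i$ be the projections $p_\P$ for the blockings into the sets $K_ix\times[0,1]$ and $xK_i\times[0,1]$.
Put $f_i=1-e_i$ and $\Sigma=f_1+f_2+f_3$, and define $\Sigma'$ likewise.

We begin with the angle argument of \cite{DJ,EJ}.
In an irreducible representation of the Heisenberg group of dimension greater than one, the fixed spaces of the two generators are lines whose angle has cosine $\ell^{-1/2}$.
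Hence $\|[e_i,e_j]\|\leq\ell^{-1/2}$ on $G_\ell$, and $(f_i+f_j)^2\geq\frac34(f_i+f_j)$ for $i\neq j$.
The latter is an inequality in blocks.
Summing it over the three pairs gives $\Sigma^2\geq\frac12\Sigma$ in every representation.
In particular $X$ has spectral gap.
For $Q=e_1e_2e_3$ and $\xi$ of mean zero on $G_\ell$, we get $\frac12\|Q\xi\|^2\leq\sum_i\|f_iQ\xi\|^2\leq5\ell^{-1}\|\xi\|^2$.
Thus
\begin{equation}\label{eq-mixing}
\|Q\xi\|\leq\ell^{-1/4}\|\xi\|.
\end{equation}
The same statements hold for the right cosets, and $\Sigma$ commutes with $\Sigma'$.
To prove \eqref{eq-T}, it therefore suffices to show that a unit vector $v$ fixed by all six projections is constant.

For a non-negative matrix $c$, let $L_c$ be the operator on $\ell^2X$ with quadratic form $\sum c(x,y)|\xi(x)-\xi(y)|^2$.
Let $w$ be a measure on tuples $\tau=(x_0,\dots,x_N)$ of uniformly bounded diameter.
Denote its one-point and two-point marginals by $w_i$ and $w_{ij}$, and suppose that all $w_i\leq2$.
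Choose disjoint intervals $I_{\tau,i}\subseteq\{x_i\}\times[0,1]$ of length $w(\tau)/(2N+2)$.
Let $W_i$ send $\xi\in\ell^2X$ to the function equal to $\sqrt{2N+2}\,\xi(x_i)$ on each $I_{\tau,0}$, and to zero elsewhere.
We regard $W_i$ as the product of an operator with blocks $\bigcup_jI_{\tau,j}$ and the projection onto $\ell^2X$, so it lies in the algebra.
On $\ell^2X$ we have $W_i^*W_i=w_i$ and $(W_i-W_j)^*(W_i-W_j)=L_{w_{ij}}$.
This has two consequences.
\begin{enumerate}[(a)]
\item In every representation, $L_{w_{0N}}\leq2(w_0+w_N)$.
\item Suppose that $x_i$ and $x_{i+1}$ always share a cell in one of the six blockings, which depends only on $i$.
Then $W_iv=W_{i+1}v$ by \eqref{eq-block}, and so $L_{w_{0N}}v=0$.
\end{enumerate}

Let $\P$ be any blocking, and let $c$ be the compression of $p_\P$ to $\ell^2X$.
This is a symmetric stochastic matrix of some propagation $R$, and $2\|q_\P v\|^2=\langle L_cv,v\rangle$.
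Whenever $c(x,y)>0$, write $y=gxg'$, where $g$ and $g'$ are products of $3R$ factors taken cyclically from $K_1,K_2,K_3$.
Let $h$ and $h'$ be such products with $3t$ independent uniformly random factors.
Adding or removing one factor at a time, follow the path
\[x\to xh\to gxh\to h'gxh\to h'gx\to h'gxg'\to y.\]
This defines a measure $w$ on paths of length $N=12t+6R$, with $w_{0N}=c$.

During the first and last stages we have $w_i=1$.
In the other stages the position is $uh$ or $h'u$, where $u$ is independent of $h$ or $h'$ respectively and has density at most $(6\ell)^{3R}$.
By \eqref{eq-mixing}, the average of $(w_i-1)^2$ over $G_\ell$ is at most $(6\ell)^{6R}\ell^{-t/2}$.
So the paths with $w_i(x_i)>2$ for some $i$ carry a proportion at most
\[\epsilon_t=\sup_\ell\,2(N+1)(6\ell)^{6R}\ell^{-t/2}\]
of the mass of each component, and $\epsilon_t\to0$.
Apply (a) and Lemma \ref{lem-small} to these paths, and (b) to the others.
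We obtain $\langle L_cv,v\rangle\leq8\epsilon_t$.
Hence $q_\P v=0$, and $v$ is constant.

Finally, let $A\subseteq X$ be large with constant $\alpha$, and fix $t$.
By \eqref{eq-mixing}, for large $\ell$ the entries of $Q^t$ on $G_\ell$ are at most $2\ell^{-t/4}$, while their sum over $A\times A$ is at least $\alpha^2|G_\ell|/2$.
So some ball of radius $3t$ contains at least $\alpha^2\ell^{t/4}/4$ points of $A$.
If $t>4r$, these points cannot be covered by a bounded number of balls of radius $r$.
Thus no large subset of $X$ has bounded geometry, which proves the second assertion.
\end{proof}

\section{The algebra of all controlled operators}

In this section we prove Theorem \ref{thm-cs}.
We use the following facts about random regular graphs of fixed degree at least $3$ in the configuration model, as the number of vertices grows (see \cite{Bol,HLW}).
The girth exceeds any given number with probability bounded away from zero.
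With probability tending to one, the graph is connected and has spectral gap at least a fixed constant.
For each $i$ there is $\delta>0$ such that, with probability tending to one, every vertex set $U$ of density at most $\delta$ spans at most $(1+1/i)|U|$ edges.

Let $K\geq2$.
Place $3\cdot2^Kn$ half-edges in a row and match them at random.
For $0\leq k\leq K$, divide the row into intervals of length $3\cdot2^k$.
These intervals form the vertex set $V_k$ of a regular graph $G_k$.
Inclusion of intervals defines parents and ancestors, and gives maps $G_k\to G_{k+1}$ that are bijective on edges.
By the facts above, there are constants $\gamma>0$ and $\delta(m,i)>0$ such that for every $K$ we can fix $n$ and a matching with the following properties.
\begin{enumerate}[(G1)]
\item The graph $G_K$, and hence each $G_k$, has girth at least $K^2$.
\item The graph $G_0$ is connected, and its lazy random walk has spectral gap at least $\gamma$.
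\item For $m,i\leq K$, each $U\subseteq V_m$ with $|U|\leq\delta(m,i)|V_m|$ spans at most $(1+1/i)|U|$ edges.
\end{enumerate}

Choose a non-decreasing sequence of integers $1\leq r_k\leq k+1$ that tends to infinity so slowly that, for all fixed $j,m\geq1$ and all sufficiently large $k$,
\begin{equation}\label{eq-slow}
2Rb\leq k\quad\text{and}\quad R(R+1)b^22^{m-k}\leq\delta(m,2Rb),\qquad\text{where }R=jr_k,\ b=(3\cdot2^m)^{R+1}.
\end{equation}
This is possible by a diagonal argument, since \eqref{eq-slow} holds for large $k$ when $R$ is fixed.

Let $Y_K$ be the graph with vertex set $V_0\sqcup\dots\sqcup V_K$, where we call $V_k$ \emph{level $k$}.
Each vertex is joined to its parent, and two vertices of level $k$ are joined if their distance in $G_k$ is at most $r_k$.
Put $Y=\bigsqcup_KY_K$.
If a path of length $j$ stays in the levels up to $k$, then the ancestors of its ends are at distance at most $jr_k$ in $G_k$.

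\begin{lemma}\label{lem-yes}
The space $Y\times[0,1]$ has property \Tcs.
\end{lemma}
\begin{proof}
Let $\rho$ be a representation of $\Ccs[Y\times[0,1]]$.
Let $S_1,S_2,\dots$ be isometries with orthogonal ranges that act on the second coordinate.
If $T_1,T_2,\dots$ are contractions of propagation at most $1$, then so is $T=\sum_iS_iT_iS_i^*$, and $T_i=S_i^*TS_i$.
It follows that $\|\rho(T)\|\leq C\|T\|$ for all $T$ of propagation at most $1$, with some $C\geq1$.

Let $\mathcal I$ be the $*$-algebra of controlled operators that live on finitely many levels, and let $T\in\mathcal I$.
For large $k$ there is a controlled partial isometry that moves the fibres over these levels into the fibres over their ancestors in level $k$.
On the components with $K\geq k$ it conjugates $T$ to an operator of propagation at most $1$, because $r_k\to\infty$.
On the finitely many other components, $T$ is in blocks.
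Hence $\|\rho(T)\|\leq C\|T\|$ on $\mathcal I$.
Applying this to the powers of $T^*T$ shows that $\rho$ is contractive on $\mathcal I$.

Let $e$ be the indicator of level $0$.
Let $P\in\mathcal I$ restrict to level $0$, average over $[0,1]$, and apply the lazy random walk on $G_0$.
By (G2) and contractivity, $\rho(P)^t$ converges in norm to a projection $\Pi$, and $\gamma\|ev-\Pi v\|\leq\|(e-P)v\|$.
Let $W$ be the operator that assigns to each vertex of positive level the mean of a function over its two children, and assigns $0$ to level $0$.
Then $2W^*W$ is a projection, so $\|\rho(W)\|\leq2^{-1/2}$.
For $v\in\H$ put $w=\sum_{k\geq0}W^k\Pi v$.
We have
\[(1-W)(v-w)=(1-e-W)v+(ev-\Pi v).\]
Both $1-e-W$ and $e-P$ are finite sums of operators in blocks that annihilate $1$.
To see this, split the first according to the parity of the level, and the second using an edge colouring of $G_0$.
By \eqref{eq-block} we get $\|v-w\|\leq C'|v|_E$, with $C'$ and $E$ independent of $\rho$.

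It remains to show that $Tw=0$ whenever $T1=0$.
In each component, $\sum_{k\leq m}W^k$ maps the indicator of level $0$ to the indicator of the levels up to $m$.
The other levels have total measure at most $2^{-m}|V_0|$.
Therefore
\[\lim_{t\to\infty}\Big\|T\sum_{k\leq m}W^kP^t\Big\|\leq2^{-m/2}\|T\|.\]
These operators lie in $\mathcal I$.
Applying $\rho$ and letting $m\to\infty$ gives $Tw=0$.
\end{proof}

On $Y$ itself the high levels have too few dimensions for this argument.
We construct representations by lifting operators to covers, as is done for graphs of large girth in \cite{WY12a}.

Fix $m\geq1$ and let $K>m$.
Attach trees to the vertices of $G_m$ so that the map $G_m\to G_K$ extends to a covering $\widetilde G\to G_K$.
Let $\widetilde Y_K$ be the set of pairs $(y,u)$, where $y\in Y_K$ and $u$ is a vertex of $\widetilde G$ with the same image in $V_K$.
For $T\in\Ccs[Y]$, define a matrix on $\widetilde Y_K$ by
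\[\widetilde T\big((y,u),(y',u')\big)=\begin{cases}T(y,y')&\text{if }d(u,u')<K^2/2,\\0&\text{otherwise.}\end{cases}\]
By (G1) and the bound $r_K\leq K+1$, lifting respects the unit, and the adjoints and products of any given operators, once $K$ is large.

\begin{lemma}\label{lem-lift}
For every $T\in\Ccs[Y]$ we have $\limsup_{K\to\infty}\|\widetilde T\|<\infty$.
\end{lemma}
\begin{proof}
Let $T$ be a contraction of propagation at most $j$.
It is a sum of $2j+1$ direct sums of operators $1_{V_l}T1_{V_{l'}}$ with $|l-l'|\leq j$.
Put $k=\min(K,l+j)$, and use the ancestor map to identify $V_l$ and $V_{l'}$ with disjoint copies of $V_k$.
Each of these operators then splits into at most $8^j$ contractions on $\ell^2V_k$, with propagation at most $R=jr_k$ in $G_k$.

So let $T$ be such a contraction.
Then $\widetilde T$ is its lift to the cover $\widetilde G_k=G_k\times_{G_K}\widetilde G$ of $G_k$.
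If $k$ is bounded in terms of $j$ and $m$, the rows and columns of $\widetilde T$ have boundedly many entries, and we are done.
We may thus assume that $k\geq m$, that \eqref{eq-slow} holds, and that $K^2\geq12R$.
We will show that $\|\widetilde T\|\leq4$.

For a spanning forest $F$ of $\widetilde G_k$, let $T_F$ be obtained from $\widetilde T$ by deleting the entries whose geodesic is not contained in $F$.
We claim that $\|T_F\|\leq3$.
Root a tree of $F$, and let $A_h$ consist of its vertices with depth in $[hR,(h+1)R)$.
For $s=-1,0,1$, the operator $\sum_h1_{A_{h+s}}T_F1_{A_h}$ is a direct sum of pieces, indexed by $h$ and by a vertex at depth $\max(0,(h-1)R)$ from which the rows and columns descend.
Each piece lives on a set of diameter less than $6R$, which maps isometrically into $G_k$.
It is therefore a submatrix of $T$, and the claim follows.

The projection $\widetilde G_k\to\widetilde G$ is bijective on edges.
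So $\widetilde G_k$ contains a copy of $G_m$, which we call the \emph{core}, and all its other edges are bridges.
It consists of the core, a tree $B_x$ rooted at each $x\in V_m$, and some further components that are trees.
For $x\neq x'$ put $T_{xx'}=1_{B_x}\widetilde T1_{B_{x'}}$.
This block vanishes unless $d(x,x')\leq R$, so for each $x$ at most $b$ of these blocks are non-zero.
It lives in the ball of radius $R$ around $x$, so it is a submatrix of $T$ and has norm at most $1$.

Each edge of $G_k$ has exactly one lift in the core.
Hence a path of length at most $R$ has at most $R$ lifts that use an edge of the core.
For the Hilbert--Schmidt norms this gives
\[\sum_{x\neq x'}\|T_{xx'}\|_{\mathrm{HS}}^2\leq R\|T\|_{\mathrm{HS}}^2\leq R|V_k|=R2^{m-k}|V_m|.\]
Call $(x,x')$ \emph{heavy} if $\|T_{xx'}\|>1/b$.
Let $U\subseteq V_m$ be the set of vertices on geodesics between heavy pairs, and put $i=2Rb$.
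By the last estimate and \eqref{eq-slow}, we have $|U|\leq\delta(m,i)|V_m|$.

Every non-empty $U'\subseteq U$ spans at most $(1+2/i)(|U'|-1)$ edges.
This follows from (G3) if $|U'|\geq i+2$, and from (G1) otherwise.
We now use a random forest, as in the study of locally sparse graphs in \cite{ALN}.
By Edmonds' theorem \cite{Edm}, a non-negative edge weighting is a convex combination of forests if every non-empty vertex set $U'$ spans weight at most $|U'|-1$.
So there is a random forest on $U$ that omits each edge spanned by $U$ with probability at most $2/i$.
Add all edges outside the core to obtain a random spanning forest $F$ of $\widetilde G_k$.

The operator $\widetilde T-\mathbb E\,T_F$ consists only of blocks $T_{xx'}$ with $x\neq x'$, each multiplied by the probability that the geodesic from $x$ to $x'$ leaves $F$.
For a heavy pair this probability is at most $2R/i=1/b$.
Thus all its blocks have norm at most $1/b$, and there are at most $b$ of them in each row and column.
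We conclude that $\|\widetilde T\|\leq3+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cs}]
By Lemma \ref{lem-yes}, the space $Y\times[0,1]$ has \Tcs.
By Lemma \ref{lem-lift}, for each $m$ lifting defines a representation of $\Ccs[Y]$ on an ultraproduct of the spaces $\ell^2\widetilde Y_K$.
A vertex $y$ of level at most $m$ has the \emph{canonical lift} $(y,u)$, where $u$ is its ancestor in $G_m\subseteq\widetilde G$.
Let $v_m$ be the unit vector given by the normalised indicators of the sets of canonical lifts.

Let $\P$ be a blocking with cells of diameter at most $j\leq m$.
If a cell contains a vertex of level at most $m-j$, then all its points are joined to that vertex by paths of length at most $j$ in the levels up to $m$.
For large $K$, the operator $\widetilde{q_\P}$ therefore annihilates the indicator of the canonical lift of this cell.
The other cells contain at most $2^{j-m}|V_0|$ vertices in total.
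Hence $\|q_\P v_m\|^2\leq2^{j-m}$, and $|v_m|_E\to0$ for every controlled $E$.

Let $\sigma$ be a level-preserving involution that exchanges the descendants of the two children of each vertex of level $m+1$, the children included, and fixes all other vertices.
It is controlled, so it fixes all constant vectors.
Its lift sends $(y,u)$ to $(\sigma y,u)$, so $\sigma v_m\perp v_m$.
Thus $\dist(v_m,\H_c)\geq\frac12\|\sigma v_m-v_m\|=2^{-1/2}$, and $Y$ does not have \Tcs.

Finally, let $A\subseteq Y$ be level $0$.
It is large, and it has spectral gap by (G2) and Lemma \ref{lem-gap}.
It is uniform, since a ball of radius $j$ around one of its points meets only the levels up to $j$.
The vectors $u_m=1_Av_m$ lie in representations of $\Ccs[A]$.
They satisfy $\|u_m\|^2\geq\frac12$, $|u_m|^A_E\to0$ and $\sigma u_m\perp u_m$.
So $A$ does not have \Tcs{} either.
\end{proof}

Under bounded geometry, and in the example of Section \ref{sec-example}, finitely many blockings suffice in \eqref{eq-T}.
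We do not know whether this is always so.

\begin{question}
Suppose that a continuous space has geometric property (T).
Can $|v|_E$ in \eqref{eq-T} be replaced by a maximum over finitely many blockings?
\end{question}

\end{document}
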